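\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{BV functions and sub-Gaussian heat kernel estimates:\\
a short proof of the locality property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev proved that,
under sub-Gaussian heat kernel estimates and a weak Bakry-\'Emery condition, the
Korevaar-Schoen variation of a BV function is comparable to its heat semigroup
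Besov seminorm. We give a short proof of this theorem, based on the symmetry of
the heat kernel and the triangle inequality. It uses no pseudo-Poincar\'e
inequality, duality or level sets, and it compares any two scales for every
integrable function. The co-area formula, the Sobolev inequalities and the
equivalence of BV measures are then recovered, the last one also for unbounded
functions.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the theorem on which the theory of bounded
variation (BV) functions in \cite{ABCRST3} is built. The setting is an Ahlfors
regular Dirichlet space with the sub-Gaussian bounds \eqref{eq:HK} and the weak
Bakry-\'Emery condition \eqref{eq:wBE}. The motivating examples are unbounded
nested fractals and their products.

Section~\ref{S:prelim} lists the assumptions and definitions.
Section~\ref{S:locality} contains the theorem and its entire proof.
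Section~\ref{S:further}, which is not needed for that proof, treats further
properties of the BV class.

\subsection*{The locality property and earlier work}

Let $d_H$ and $d_W$ be the Hausdorff and walk dimensions, and let $\kappa$ be the
H\"older exponent in \eqref{eq:wBE}. Put $\lambda=d_W-\kappa$ and
$\alpha=\lambda/d_W$. The oscillation of $f\in L^1(X,\mu)$ can be measured with
balls or with the heat kernel:
\begin{equation}\label{eq:NH}
\begin{aligned}
N(f,r)&=\frac1{r^{d_H+\lambda}}\int_X\int_{B(x,r)}|f(x)-f(y)|\,d\mu(y)\,d\mu(x),\\
H(f,t)&=\int_X\int_X p_t(x,y)|f(x)-f(y)|\,d\mu(y)\,d\mu(x).
\end{aligned}
\end{equation}
The variation $\Var(f)$ is comparable to $\liminf_{r\to0^+}N(f,r)$, and the Besov
seminorm is $\|f\|_{1,\alpha}=\sup_{t>0}t^{-\alpha}H(f,t)$. The locality property
\cite[Theorem~4.9]{ABCRST3} states that these two quantities are comparable on
$BV(X)$.

The proof in \cite{ABCRST3}, which is the only one we know of in this generality,
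has four parts. The suprema of the two functionals are compared by annular
decompositions (Theorem~2.4 there, after \cite{PP}). A pseudo-Poincar\'e inequality
for $\|P_tf-f\|_{L^1}$ is obtained by duality and a limit of approximate energies
(Proposition~3.10). It is converted into a bound on $H(f,t)$ by passing through the
level sets of $f$ (Lemmas~4.10--4.12). Finally, the two lower limits are compared, by
an iteration that proves finiteness followed by an absorption (Lemma~4.13).

Inequalities of this type are now often called weak monotonicity; see \cite{Bau}
for their role in the theory of Korevaar-Schoen spaces. For $1<p<\infty$, Gao, Yu and
Zhang \cite{GYZ} proved that the $L^p$ versions for balls and for the heat kernel
are equivalent. On weighted graphs with sub-Gaussian estimates and holding
probabilities bounded below, Alonso Ruiz, Baudoin and Chen \cite{ABC} recently
showed that the weak Bakry-\'Emery condition gives a comparison between any two
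scales, for $1\le p\le2$. Inequality \eqref{eq:twoscale} below is the continuous
counterpart of their statement for $p=1$. We claim nothing new for graphs.

\subsection*{An approach by symmetrization}

We estimate the increments of $t\mapsto H(f,t)$ directly. To do so, we apply the
weak Bakry-\'Emery condition to the functions
\[
h_{yz}(x)=|f(x)-f(z)|-|f(x)-f(y)|,
\]
which are antisymmetric in $(y,z)$ and bounded by $|f(y)-f(z)|$. This takes a few
lines (Lemma~\ref{L:increment}), and it replaces both the pseudo-Poincar\'e
inequality and the level set lemmas. We then add finitely many increments, starting
at a fixed scale $r$. Only scales above $r$ occur, so every quantity is trivially
finite. Hence neither the iteration nor the preliminary comparison of suprema is
needed.

The symmetrization is borrowed from the study of the drift of random walks on
groups by Ledrappier \cite{Ledr} and Erschler and Karlsson \cite{EK}; see in
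particular the formula for the derivative of the drift in \cite[Section~3.1]{GMM}.
Our observation is that $H(f,t)$ is such a drift, for the pseudometric
$|f(x)-f(y)|$. We keep two ideas from \cite{ABCRST3}: summing the smoothing estimate
over time, as in Ledoux's approach to isoperimetry \cite{Ledoux}, and absorbing the
tail of the heat kernel.

\subsection*{Main results}

\begin{enumerate}
\item \underline{Locality property} (Theorem~\ref{T:main}): For every
$f\in L^1(X,\mu)$ and $0<r\le R$,
\[
c\,N(f,R)\le R^{-\lambda}H(f,R^{d_W})\le C\,N(f,r).
\]
In particular $\Var(f)\simeq\|f\|_{1,\alpha}$. This contains
\cite[Theorem~4.9]{ABCRST3}, where $f$ is assumed from the start to be in $BV(X)$.

\item \underline{Co-area, perimeter and Sobolev estimates}
(Corollaries~\ref{C:coarea}--\ref{C:Sobolev}): The other four main results listed in
the introduction of \cite{ABCRST3} follow in a few lines each.

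\item \underline{BV measures} (Theorem~\ref{T:measures}): Inserting a weight in the
same proof shows that all BV measures of a function $f\in BV(X)$ are comparable.
For bounded $f$ this is \cite[Theorem~4.24]{ABCRST3}.
\end{enumerate}
No result of \cite{ABCRST3} is used in the proofs.

\subsection*{Convention and notations}

The letters $c,C$ stand for positive constants that depend only on the constants in
Assumptions~\ref{A1}--\ref{A3}; their values need not be the same at each
occurrence. We write $a\simeq b$ if $cb\le a\le Cb$, with the value $+\infty$
allowed. A double integral without a domain is taken over $X\times X$.

\section{Preliminaries}\label{S:prelim}

\subsection{Sub-Gaussian estimates and the weak Bakry-\'Emery condition}

Let $(X,d,\mu)$ be a metric measure space carrying a Dirichlet form with heat
semigroup $\{P_t\}$. The following assumptions, all taken from \cite{ABCRST3}, are in
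force throughout.

\begin{assumption}[Regularity]\label{A1}
Balls have compact closure, $\mu$ is a Radon measure, and
$c_1r^{d_H}\le\mu(B(x,r))\le c_2r^{d_H}$ for all $x\in X$ and $r>0$, where $B(x,r)$ is
the open ball.
\end{assumption}

\begin{assumption}[Sub-Gaussian estimates]\label{A2}
The semigroup has a continuous kernel $p_t(x,y)$ and, for some $d_W\ge2$,
\begin{equation}\label{eq:HK}
\frac{c_5}{t^{d_H/d_W}}\exp\Bigl(-c_6\Bigl(\frac{d(x,y)^{d_W}}t\Bigr)^{\frac1{d_W-1}}\Bigr)
\le p_t(x,y)\le
\frac{c_3}{t^{d_H/d_W}}\exp\Bigl(-c_4\Bigl(\frac{d(x,y)^{d_W}}t\Bigr)^{\frac1{d_W-1}}\Bigr).
\end{equation}
\end{assumption}

\begin{assumption}[Condition $wBE(\kappa)$]\label{A3}
For some $0<\kappa<d_W$ and all $t>0$, $h\in L^\infty(X,\mu)$ and $y,z\in X$,
\begin{equation}\label{eq:wBE}
|P_th(y)-P_th(z)|\le C\,\frac{d(y,z)^\kappa}{t^{\kappa/d_W}}\,\|h\|_{L^\infty}.
\end{equation}
\end{assumption}

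The Dirichlet form enters only through the basic properties of a heat kernel:
\[
p_t(x,y)=p_t(y,x),\qquad \int_Xp_t(x,y)\,d\mu(y)\le1,\qquad
p_{s+t}(x,z)=\int_Xp_s(x,y)p_t(y,z)\,d\mu(y).
\]

\subsection{Besov and Korevaar-Schoen classes}

We fix the exponents
\[
\lambda=d_W-\kappa,\qquad \alpha=\frac{\lambda}{d_W}=1-\frac\kappa{d_W}\in(0,1),
\qquad q=d_H+\lambda .
\]
Functions $f\in L^1(X,\mu)$ are represented by real-valued Borel functions, and $N$
and $H$ are given by \eqref{eq:NH}. Note that
\begin{equation}\label{eq:trivial}
H(f,t)\le2\|f\|_{L^1}.
\end{equation}
The Besov class $\mathbf B^{1,\alpha}(X)$ consists of the $f\in L^1(X,\mu)$ for which
$\|f\|_{1,\alpha}=\sup_{t>0}t^{-\alpha}H(f,t)$ is finite. Set
\[
\mathcal M_rf(x)=\frac1{r^\lambda\mu(B(x,r))}\int_{B(x,r)}|f(x)-f(y)|\,d\mu(y),
\qquad \Var(f)=\liminf_{r\to0^+}\int_X\mathcal M_rf\,d\mu .
\]
By Assumption~\ref{A1}, $\int_X\mathcal M_rf\,d\mu\simeq N(f,r)$. The class $BV(X)$
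consists of the $f\in L^1(X,\mu)$ for which
$\limsup_{r\to0^+}\int_X\mathcal M_rf\,d\mu$ is finite.

These are the definitions of \cite{ABCRST3} under Assumption~4.6 of that paper, which
asks in addition that $d_W-\kappa$ be the critical $L^1$ Korevaar-Schoen exponent. Our
proofs do not use criticality.

\section{Locality property of BV functions}\label{S:locality}

\begin{theorem}\label{T:main}
For every $f\in L^1(X,\mu)$ and $0<r\le R$,
\begin{equation}\label{eq:twoscale}
c\,N(f,R)\le R^{-\lambda}H(f,R^{d_W})\le C\,N(f,r).
\end{equation}
Consequently, for every $f\in L^1(X,\mu)$,
\begin{equation}\label{eq:locality}
\Var(f)\le\sup_{r>0}\int_X\mathcal M_rf\,d\mu\le C\|f\|_{1,\alpha}\le C\,\Var(f).
\end{equation}
In particular,
$BV(X)=\mathbf B^{1,\alpha}(X)=\{f\in L^1(X,\mu):\Var(f)<\infty\}$, and the
Korevaar-Schoen seminorms defined with $\limsup_{r\to0^+}$ and with $\sup_{r>0}$ are
equivalent.
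\end{theorem}

The proof uses two lemmas. We fix $f$ and write $N(r)=N(f,r)$ and $H(t)=H(f,t)$.

\begin{lemma}\label{L:increment}
For all $s,\tau>0$,
\[
H(s+\tau)-H(s)\le C\iint\frac{d(y,z)^\kappa}{s^{\kappa/d_W}}\,
p_\tau(y,z)|f(y)-f(z)|\,d\mu(y)\,d\mu(z).
\]
\end{lemma}

\begin{proof}
Let $h_{yz}(x)=|f(x)-f(z)|-|f(x)-f(y)|$. Then $h_{zy}=-h_{yz}$ and
$|h_{yz}|\le|f(y)-f(z)|$. We use the semigroup property and
$\int_Xp_\tau(y,z)\,d\mu(z)\le1$, and then average with the expression obtained by
exchanging $y$ and $z$:
\begin{align}
H(s+\tau)-H(s)
&\le\iint p_\tau(y,z)\int_Xp_s(x,y)h_{yz}(x)\,d\mu(x)\,d\mu(y)\,d\mu(z)\notag\\
&=\frac12\iint p_\tau(y,z)\bigl(P_sh_{yz}(y)-P_sh_{yz}(z)\bigr)\,d\mu(y)\,d\mu(z).
\label{eq:symm}
\end{align}
All the integrals converge absolutely by \eqref{eq:trivial}. Now apply \eqref{eq:wBE}
to $h_{yz}$.
\end{proof}

The second lemma compares the heat kernel with balls. Put
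$w_r(y,z)=(1+d(y,z)/r)^{d_W}$.

\begin{lemma}\label{L:balls}
For all $r>0$, $\tau\in[r^{d_W},2r^{d_W}]$ and $A\ge1$, with $C$ independent of $A$,
\begin{gather}
N(r)\le Cr^{-\lambda}H(r^{d_W}),\label{eq:lower}\\
r^{-\lambda}\iint w_r(y,z)p_\tau(y,z)|f(y)-f(z)|\,d\mu(y)\,d\mu(z)
\le CA^qN(Ar)+C\int_A^\infty N(ar)\,\frac{da}{a^2}.\label{eq:upper}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:HK}, $p_{r^{d_W}}(y,z)\ge cr^{-d_H}$ when $d(y,z)<r$, which gives
\eqref{eq:lower}. The upper bound in \eqref{eq:HK} decays faster than any power, so
\[
w_r(y,z)p_\tau(y,z)\le \frac{C}{r^{d_H}}\max\Bigl\{1,\frac{d(y,z)}r\Bigr\}^{-q-1}
=\frac{C(q+1)}{r^{d_H}}\int_1^\infty\one_{\{d(y,z)<ar\}}\,\frac{da}{a^{q+2}}.
\]
Hence the left side of \eqref{eq:upper} is at most $C\int_1^\infty N(ar)a^{-2}\,da$.
Since $r^qN(r)$ is nondecreasing, $N(ar)\le A^qN(Ar)$ for $1\le a\le A$, and
\eqref{eq:upper} follows.
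\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first inequality in \eqref{eq:twoscale} is \eqref{eq:lower}. For the second, fix
$r>0$ and let
\[
S=\sup_{t\ge r^{d_W}}t^{-\alpha}H(t),
\]
which is finite by \eqref{eq:trivial}. Given $t\ge r^{d_W}$, put
$n=\lfloor t/r^{d_W}\rfloor$ and $\tau=t/n\in[r^{d_W},2r^{d_W}]$. For $k\ge1$,
\begin{equation}\label{eq:k}
\frac{d(y,z)^\kappa}{(k\tau)^{\kappa/d_W}}\le k^{\alpha-1}w_r(y,z).
\end{equation}
Summing Lemma~\ref{L:increment} over $s=k\tau$, $1\le k<n$, therefore gives
\[
H(t)\le\Bigl(1+C\sum_{k=1}^{n-1}k^{\alpha-1}\Bigr)
\iint w_r(y,z)p_\tau(y,z)|f(y)-f(z)|\,d\mu(y)\,d\mu(z).
\]
The factor in parentheses is at most $Cn^\alpha\le Ct^\alpha r^{-\lambda}$. Also,
$N(ar)\le CS$ for $a\ge1$ by \eqref{eq:lower}. So \eqref{eq:upper} yields
\[
S\le C_0A^qN(Ar)+\frac{C_0}{A}\,S\qquad\text{for all }A\ge1,
\]
with $C_0\ge1$ independent of $A$, $r$ and $f$. Taking $A=2C_0$, we get
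$S\le CN(Ar)$. With $r/A$ in place of $r$, this says that
$t^{-\alpha}H(t)\le CN(r)$ for all $t\ge(r/A)^{d_W}$, which proves
\eqref{eq:twoscale}.

To obtain \eqref{eq:locality}, take $\liminf_{r\to0^+}$ and then $\sup_{R>0}$ in
\eqref{eq:twoscale}.
\end{proof}

\begin{remark}
The function $f$ entered only through \eqref{eq:trivial} and the fact that
$|f(x)-f(y)|$ is a pseudometric. Thus \eqref{eq:twoscale} and \eqref{eq:locality}
hold, with the same constants, for Borel maps $f$ into any separable metric space
$(Y,d_Y)$ such that $d_Y(f,o)\in L^1(X,\mu)$ for some $o\in Y$. Also, the lower bound
in \eqref{eq:HK} was used only for $d(x,y)<t^{1/d_W}$.
\end{remark}

\section{Further properties of the BV class}\label{S:further}

For a Borel set $E$ of finite measure we write $P(E)=\Var(\one_E)$. By
Theorem~\ref{T:main}, $P(E)<\infty$ exactly when $\one_E\in BV(X)$, that is, when $E$
has finite perimeter. The three corollaries below are Theorems~4.15, 4.17, 4.18 and
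Proposition~4.20 of \cite{ABCRST3}. Their deduction from locality is standard.

\subsection{Co-area formula}

\begin{corollary}\label{C:coarea}
If $f\in L^1(X,\mu)$ and $f\ge0$, then $\Var(f)\simeq\int_0^\infty P(\{f>t\})\,dt$.
\end{corollary}

\begin{proof}
The integrand is measurable, since $r\mapsto\int_X\mathcal M_r\one_E\,d\mu$ is left
continuous and its lower limit may therefore be taken along rational $r$. By Tonelli's
theorem, $N(f,r)=\int_0^\infty N(\one_{\{f>t\}},r)\,dt$. Fatou's lemma gives the lower
bound for $\Var(f)$. The upper bound follows from $N(\one_E,r)\le CP(E)$, which is part
of \eqref{eq:locality}.
\end{proof}

\subsection{Sets of finite perimeter}

Let $\partial_r^*E$ be the set of $x$ for which
$\{y\in B(x,r):\one_E(y)\ne\one_E(x)\}$ has positive measure. By the Lebesgue density
theorem, it agrees up to a null set with the set so denoted in \cite{ABCRST3}.

\begin{corollary}\label{C:Minkowski}
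If $\mu(E)<\infty$, then $P(E)\le C\liminf_{r\to0^+}r^{-\lambda}\mu(\partial_r^*E)$.
If the right side is finite, then $\one_E\in BV(X)$.
\end{corollary}

\begin{proof}
We have $\mathcal M_r\one_E\le r^{-\lambda}\one_{\partial_r^*E}$. Integrate, and use
Theorem~\ref{T:main} for the last claim.
\end{proof}

\subsection{Sobolev inequality}

\begin{corollary}\label{C:Sobolev}
Suppose that $\lambda\le d_H$, and define $1^*\in(1,\infty]$ by
$\frac1{1^*}=1-\frac\lambda{d_H}$. Then $\|f\|_{L^{1^*}}\le C\,\Var(f)$ for every
$f\in BV(X)$. In particular, if $\lambda=d_H$, then $|f(x)-f(y)|\le C\,\Var(f)$ for
a.e.\ $x,y$.
\end{corollary}

\begin{proof}
Let $0<\mu(E)<\infty$. Following Coulhon and Saloff-Coste \cite{CSC}, choose $r$ with
$c_1r^{d_H}=2\mu(E)$. Then $\mu(B(x,r)\setminus E)\ge\mu(E)$ for every $x$, so
\[
CP(E)\ge N(\one_E,r)\ge r^{-q}\mu(E)^2=c\,\mu(E)^{1-\lambda/d_H}=c\,\|\one_E\|_{L^{1^*}}.
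\]
Minkowski's integral inequality and Corollary~\ref{C:coarea} now give
\[
\|f\|_{L^{1^*}}\le\int_0^\infty\|\one_{\{|f|>t\}}\|_{L^{1^*}}\,dt
\le C\,\Var(|f|)\le C\,\Var(f).\qedhere
\]
\end{proof}

\subsection{BV measures}

A BV measure of $f\in BV(X)$ is a Radon measure $\gamma_f$ such that, along some
sequence $r_j\to0^+$, we have $\int_Xg\,\mathcal M_{r_j}f\,d\mu\to\int_Xg\,d\gamma_f$
for all $g\in C_0(X)$. Such measures exist by weak-$*$ compactness. For bounded
$g\ge0$, let $N_g(r)$ and $H_g(t)$ be defined by \eqref{eq:NH} with
$g(x)|f(x)-f(y)|$ in place of $|f(x)-f(y)|$.

\begin{theorem}\label{T:measures}
Let $f\in BV(X)$ and let $\gamma_f$ be a BV measure of $f$. For every $g\in C_0(X)$
with $g\ge0$,
\[
c\limsup_{t\to0^+}t^{-\alpha}H_g(t)\le\int_Xg\,d\gamma_f
\le C\liminf_{t\to0^+}t^{-\alpha}H_g(t).
\]
Hence any two BV measures $\gamma_f,\gamma_f'$ of $f$ satisfy $\gamma_f\le C\gamma_f'$.
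\end{theorem}

To carry the weight through Section~\ref{S:locality} we need a weighted form of
\eqref{eq:wBE}. For related pointwise estimates with exponential decay, see \cite{GY}.
Put $D_s(x)=|p_s(x,y)-p_s(x,z)|$ for fixed $y,z\in X$, and let $\delta=d(y,z)$. Taking
for $h$ the sign of $p_s(\cdot,y)-p_s(\cdot,z)$ in \eqref{eq:wBE} gives
\begin{equation}\label{eq:TV}
\int_XD_s\,d\mu\le C\delta^\kappa s^{-\kappa/d_W}.
\end{equation}

\begin{lemma}\label{L:moment}
For all $y,z\in X$ and $s>0$,
\[
m(s):=\int_Xd(x,y)^{d_W}D_s(x)\,d\mu(x)\le C(\delta^{d_W}+\delta^\kappa s^\alpha).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta>0$. Let $\theta=2^{\alpha/2}>1$, so that
$d(x,y)^{d_W}\le\theta d(u,y)^{d_W}+Cd(x,u)^{d_W}$ for all $x,u$. The upper bounds in
Assumptions~\ref{A1} and~\ref{A2} give $\int_Xd(x,u)^{d_W}p_s(x,u)\,d\mu(x)\le Cs$.
Therefore
\begin{equation}\label{eq:mom}
\int_Xd(x,y)^{d_W}p_s(x,u)\,d\mu(x)\le\theta d(u,y)^{d_W}+Cs.
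\end{equation}
Taking $u=y$ and $u=z$ shows that $m(s)\le C\delta^{d_W}$ for $s\le\delta^{d_W}$.

Next, $D_{2s}\le P_sD_s$ by the semigroup property, so \eqref{eq:mom} and
\eqref{eq:TV} give $m(2s)\le\theta m(s)+C\delta^\kappa s^\alpha$. The ratio
$b(s)=m(s)/(\delta^\kappa s^\alpha)$ thus satisfies $b(2s)\le2^{-\alpha/2}b(s)+C$. It
is bounded by a constant on $[\delta^{d_W}/2,\delta^{d_W}]$, hence also on
$[\delta^{d_W},\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:measures}]
By Theorem~\ref{T:main}, the functions $N(r)$, $N_g(r)$ and $t^{-\alpha}H_g(t)$ are
bounded. Put
\[
\ell=\liminf_{r\to0^+}N_g(r),\qquad U=\limsup_{t\to0^+}t^{-\alpha}H_g(t).
\]
Lemma~\ref{L:balls} came from pointwise bounds on the kernel, so it remains true with
the weight $g$. The weighted form of \eqref{eq:lower} and the relation
$\int_Xg\,\mathcal M_rf\,d\mu\simeq N_g(r)$ give
\[
c\,\ell\le\int_Xg\,d\gamma_f\le C\limsup_{r\to0^+}N_g(r)\le CU,
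\qquad \ell\le C\liminf_{t\to0^+}t^{-\alpha}H_g(t).
\]
It therefore suffices to prove that $U\le C\ell$.

Let $\ve>0$. Since $g$ is bounded and uniformly continuous, there is $K=K(g,\ve)$
such that $g(x)\le g(y)+\ve+Kd(x,y)^{d_W}$ for all $x,y$. Take $r,t,n,\tau$ as in the
proof of Theorem~\ref{T:main}, and let $s=k\tau$ with $1\le k<n$. Then
$\delta^\kappa s^\alpha\le tk^{\alpha-1}w_r(y,z)$ by \eqref{eq:k}, and
$\delta^{d_W}\le\tau w_r(y,z)\le tk^{\alpha-1}w_r(y,z)$. So \eqref{eq:k},
\eqref{eq:TV} and Lemma~\ref{L:moment} yield
\[
\int_XgD_s\,d\mu\le Ck^{\alpha-1}w_r(y,z)\bigl(g(y)+\ve+Kt\bigr).
\]
The computation \eqref{eq:symm} holds for $H_g$, with $gh_{yz}$ in place of $h_{yz}$,
and
\[
P_s(gh_{yz})(y)-P_s(gh_{yz})(z)\le|f(y)-f(z)|\int_XgD_s\,d\mu .
\]
Summing over $k$ as before, we obtain
\[
t^{-\alpha}H_g(t)\le Cr^{-\lambda}\iint\bigl(g(y)+\ve+Kt\bigr)
w_r(y,z)p_\tau(y,z)|f(y)-f(z)|\,d\mu(y)\,d\mu(z).
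\]
Apply the weighted form of \eqref{eq:upper} to the term containing $g$, and
\eqref{eq:upper} with $A=1$ to the rest. For every $A\ge1$ this gives
\[
t^{-\alpha}H_g(t)\le CA^qN_g(Ar)+C\int_A^\infty N_g(ar)\,\frac{da}{a^2}
+C(\ve+Kt)\sup_{R>0}N(R).
\]
Let $r\to0^+$ along a sequence for which $N_g(Ar)\to\ell$. As $N_g$ is bounded, the
reverse Fatou lemma shows that the upper limit of the integral is at most $CU/A$. Now
let $t\to0^+$, and then $\ve\to0^+$. We find $U\le CA^q\ell+CU/A$ with $C$ independent
of $A$. Choosing $A$ large gives $U\le C\ell$.
\end{proof}

\end{document}
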